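\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lU}{\mathtt{U}}
\newcommand{\lF}{\mathtt{F}}
\newcommand{\lO}{\mathtt{O}}
\newcommand{\lK}{\mathtt{K}}
\newcommand{\lM}{\mathtt{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RMinQ}{\textsc{RMinQ}}

\title{An Optimal Encoding of\\ Range Maximum-Sum Segment Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
A \emph{range maximum-sum segment query} on an array of $n$ numbers specifies a range and asks for the endpoints of the subrange with the largest sum. Gawrychowski and Nicholson~[CPM~2015] showed that these queries can be answered in constant time from $12n+o(n)$ bits, without access to the array, and that $1.89113n-\Theta(\lg n)$ bits are necessary. We close this gap. Our first result is an encoding with constant query time and linear construction time whose size exceeds the information theoretic minimum by only $\Oh(n\lg\lg n/\lg n)$ bits. Our second result is that this minimum equals $\gamma n-o(n)$ bits, for a constant $\gamma$ with $3.061<\gamma<3.088$. Both results rest on a bijection between the possible tables of answers and the runs of a simple stack machine.
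\end{abstract}

\section{Introduction}

An \emph{encoding} for a family of range queries is a data structure that answers the queries after the input array has been discarded. If the arrays of length $n$ give rise to $E_n$ different tables of answers, then an encoding needs about $\lg E_n$ bits.\footnote{We write $\lg$ for $\log_2$, and work in the word-RAM with words of $\Theta(\lg n)$ bits. During construction we assume that sums of array entries can be added, subtracted and compared in constant time.} The goal is to meet this bound, up to lower order terms, with constant query time. This has been done for range minimum queries, where the bound is about $2n$ bits~\cite{FH11}, and for simultaneous range minimum and maximum queries, where it is about $3n$ bits~\cite{GN15b}. Recently Jo, Kim, Sadakane and Satti~\cite{JKSS26} did the same for all combinations of next/previous larger/smaller value queries. In all these problems the answers depend only on the relative order of the entries.

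Here we study \emph{range maximum-sum segment queries}, whose answers also depend on the magnitudes of the entries. Given a range $[i,j]$ of an array $A$, we must report the segment $[a,b]\subseteq[i,j]$ that maximizes $A[a]+\dots+A[b]$. Chen and Chao~\cite{CC07} achieved constant query time with $\Theta(n)$ words. Gawrychowski and Nicholson~\cite{GN15} replaced the numeric arrays of that solution by two one-page graphs and obtained an encoding of $12n+o(n)$ bits. They remarked, crediting part of the saving to Raman, that the constant can be lowered to $9$. They also proved a lower bound of $1.89113n-\Theta(\lg n)$ bits and asked for the optimal constant. Later work has addressed other variants of the problem~\cite{S18,JK26}, and we know of no improvement to either bound; see Jo and K\"oppl~\cite{JK26} for a recent overview.

Our first result, in Sections~\ref{sec:queries} and~\ref{sec:construction}, is an encoding of
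\[
\lg E_n+\Oh(n\lg\lg n/\lg n)
\]
bits that answers queries in constant time and can be built in linear time. We scan the array and record how the answers to all suffix queries change. The record is a word over five letters, which we call a \emph{history}. We cut the history into small pieces, each of which interacts with the rest only through a constant number of small integers, and store each piece by its rank among the pieces that could replace it. The cutting uses Jacobson's analysis of far parentheses~\cite{J89}. Storing small pieces as table indices is a standard technique, which Blelloch and Farzan~\cite{BF10} also used to match an entropy whose value is not known.

Our second result, in Section~\ref{sec:lower}, is that $\lg E_n=\gamma n-o(n)$ with
\[
3.061<\gamma<3.088 .
\]
We first show that every history comes from some array, which is what makes the encoding optimal. We then bound the generating function of a special class of histories from both sides. Thus the upper bound drops from $12n$ (or $9n$) to below $3.088n$ bits, and the lower bound rises from $1.89113n$ to above $3.061n$ bits. In particular, these queries need strictly more space than range minimum and range maximum queries together. We do not have a closed form for $\gamma$. The width of the interval reflects only our estimate of it, since the upper and lower bounds have the same leading constant.

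\section{Notation and Definitions}\label{sec:notation}

Let $A[1..n]$ be an array of numbers, let $C[j]=A[1]+\dots+A[j]$ with $C[0]=0$, and let $S(a,b)=C[b]-C[a-1]$ be the sum of the segment $[a,b]$. We write $R(i,j)$ for the answer to the query $[i,j]$. As in~\cite{GN15}, the answer is the empty segment, of sum $0$, if the range has no positive entry. We also let $R(j+1,j)$ be empty. The function $R$ is the \emph{answer table} of $A$, and $E_n$ is the number of answer tables of arrays of length $n$. For any array $B$, the index of the rightmost minimum of $B[i..j]$ is denoted by $\RMinQ(B,i,j)$.

Among segments of equal sum we prefer the empty one, then the one that starts last, and then the shortest. This selects the rightmost of the inclusion-minimal optimal segments. Subtracting $\varepsilon2^{-k}$ from each $A[k]$, for a small enough $\varepsilon>0$, orders the segments in exactly this way. We may therefore assume that $A$ is \emph{generic}, meaning that the sums of its non-empty segments are distinct and non-zero. Our lower bound uses only generic arrays, so it holds for every way of breaking ties.

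A position $a\le j$ is \emph{alive at time $j$} if $R(a,j)=[a,e]$ for some $e\ge a$, which we call the \emph{end} of $a$. In that case
\begin{equation}\label{eq:ends}
C[a-1]=\min C[a-1..e]\qquad\text{and}\qquad C[e]=\max C[a-1..j],
\end{equation}
since otherwise moving an endpoint would increase the sum. If $R(i,j)=[a,e]$, then $R(i',j)=[a,e]$ for all $i'\in[i,a]$. Hence
\begin{equation}\label{eq:first}
R(i,j)=R(a,j),\quad\text{where $a$ is the first position $\ge i$ alive at time $j$,}
\end{equation}
and $R(i,j)$ is empty if there is no such position.

By~\eqref{eq:ends}, the ends of the alive positions are non-decreasing from left to right. The alive positions with a common end form a \emph{group}, so the groups partition the list of alive positions into consecutive runs. The group with end $j$, which may be empty, is \emph{active}. The other groups are \emph{frozen}.

Finally, for $1\le i\le j+1$ we define
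\[
\mu_j(i)=\min C[i-1..j],\qquad \theta_j(i)=\mu_j(i)+(\text{the sum of }R(i,j)).
\]
We call $\theta_j(i)$ the \emph{threshold} of $i$. A position $a\le j$ is \emph{exposed at time $j$} if $\mu_j(a)=C[a-1]$.

\section{Preliminary Data Structures}

We use three known structures.

\begin{lemma}[\cite{FH11}]\label{lem:rmq}
For an array $B$ of $k$ numbers, one can build in $\Oh(k)$ time a structure of $2k+o(k)$ bits that returns $\RMinQ(B,i,j)$ in constant time without access to $B$.
\end{lemma}

\begin{lemma}[\cite{GRRR06}]\label{lem:bp}
For a balanced sequence of $k$ parentheses, one can build in $\Oh(k)$ time a structure of $k+o(k)$ bits that returns the mate of any parenthesis in constant time.
\end{lemma}

A bit vector of length $m$ with $k$ ones can be stored in $\lg\binom mk+\Oh(m\lg\lg m/\lg m)$ bits, after linear time preprocessing, with constant time rank and select on both zeros and ones~\cite{RRS07}. Writing numbers in unary gives the following.

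\begin{lemma}[Based on~\cite{RRS07}]\label{lem:sums}
For a sequence of $\Oh(n/\lg n)$ non-negative integers with total $\Oh(n)$, one can build in $\Oh(n)$ time a structure of $\Oh(n\lg\lg n/\lg n)$ bits that returns, in constant time, any prefix sum, and the first prefix whose sum reaches a given value.
\end{lemma}

\section{Supporting Queries in Optimal Space}\label{sec:queries}

We first describe how the groups evolve and record this as a word. Next we give a query algorithm that reads only a few counters along the word. Finally we compress the word while keeping the counters accessible.

\subsection{Histories}

The next two lemmas describe the effect of reading one more entry.

\begin{lemma}\label{lem:threshold}
For every $j$ we have $\theta_j(1)\ge\dots\ge\theta_j(j+1)=C[j]$. Let $X=C[j+1]$ and $1\le i\le j+1$. If $X<\theta_j(i)$ then $R(i,j+1)=R(i,j)$. Otherwise $R(i,j+1)=[h+1,j+1]$, where $h=\RMinQ(C,i-1,j)$. Moreover,
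\begin{equation}\label{eq:update}
\theta_{j+1}(i)=
\begin{cases}
\max\{\theta_j(i),X\}&\text{if }X>C[j],\\
\theta_j(i)-\max\{0,\mu_j(i)-X\}&\text{if }X<C[j].
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The best segment of $[i,j+1]$ that ends at $j+1$ is $[h+1,j+1]$, and its sum is $X-\mu_j(i)$. This gives the claim about $R$. We prove the rest by induction on $j$, starting from $\theta_0(1)=0$. If $X>C[j]$, then no minimum $\mu_j(i)$ changes. If $X<C[j]$, then $X<\theta_j(i)$ for all $i$, so no answer changes. This gives~\eqref{eq:update}. Since $\mu_j(i)$ is non-decreasing in $i$, both cases preserve monotonicity, and both give $\theta_{j+1}(j+1)=X=\theta_{j+1}(j+2)$.\qed
\end{proof}

\begin{lemma}\label{lem:exposed}
The following hold at every time $j$.
\begin{enumerate}
\item\label{it:alive} Every exposed position is alive.
\item\label{it:active} Every member of the active group is exposed and has threshold $C[j]$.
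\item\label{it:group} Let $a<a'$ be in the same group. If $a'$ is exposed, then so is $a$, and $\theta_j(a)=\theta_j(a')$. If $a'$ is not exposed, then $\theta_j(a)>\theta_j(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is exposed, then $A[a]>0$, and any segment of $[a,j]$ that starts after $a$ gains by being extended to $a$. This proves item~\ref{it:alive}. Item~\ref{it:active} follows from~\eqref{eq:ends} with $e=j$. For item~\ref{it:group}, let $e$ be the end of the group, and put $\delta(v)=C[v-1]-\mu_j(v)\ge0$ for each member $v$. Then $\theta_j(v)=C[e]-\delta(v)$, and $v$ is exposed exactly when $\delta(v)=0$. By~\eqref{eq:ends} we have $S(a,a'-1)>0$ and $\mu_j(a)=\min\{C[a-1],\mu_j(a')\}$. Thus $\delta(a)=\max\{0,\delta(a')-S(a,a'-1)\}$, and both claims follow.\qed
\end{proof}

Consider a machine that holds a stack of frozen groups and one active group, where a group is a list of positions. Initially the stack and the active group are empty. The machine has five instructions.
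\begin{description}
\item[$\lU$] appends the current position to the active group. If the stack has a top group, that group must be non-empty.
\item[$\lF$] pushes the active group on the stack and starts an empty active group.
\item[$\lO$] does nothing.
\item[$\lK$] deletes the last position of the top group, which must exist and be non-empty.
\item[$\lM$] pops the top group, which must exist but may be empty, and prepends it to the active group.
\end{description}
A \emph{history} of length $n$ is a word that the machine can execute and that consists of $n$ \emph{steps}. A step is either \emph{positive} or \emph{negative}. A positive step is a word in $\{\lK,\lM\}^*\lU$. A negative step is the letter $\lF$ if it follows a positive step, and the letter $\lO$ otherwise. During step $j$ the current position is $j$. Note that between steps all groups on the stack are non-empty. We denote the number of histories of length $n$ by $H_n$.

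\begin{lemma}\label{lem:history}
For every array there is exactly one history such that, for all $j$, the machine holds the groups of time $j$ after $j$ steps, with the leftmost frozen group at the bottom of the stack. Two arrays have the same history if and only if they have the same answer table.
\end{lemma}

\begin{proof}
If $A[j+1]<0$, then no answer changes and position $j+1$ is not alive. The active group, if non-empty, becomes frozen. This is a negative step.

Suppose that $A[j+1]>0$, and let $X=C[j+1]$. Position $j+1$ becomes alive. A position $a\le j$ that is not alive is not exposed, so by Lemma~\ref{lem:threshold} it does not become alive. By the same lemma, an alive position $a$ has one of three fates:
\begin{itemize}
\item it \emph{stays}, keeping its end, if $\theta_j(a)>X$;
\item it \emph{extends}, getting the end $j+1$, if $\theta_j(a)<X$ and $a$ is exposed;
\item it \emph{dies} if $\theta_j(a)<X$ and $a$ is not exposed.
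\end{itemize}
As thresholds are monotone, the positions that stay form a prefix of the alive positions. By Lemma~\ref{lem:exposed} the whole active group extends, and if a position extends then so do all earlier members of its group. Hence each frozen group in which no position stays loses a suffix, and its other members join the active group. The last group in which some position stays, if there is one, just loses a proper suffix. The groups before it are unchanged. Processing the groups from the top of the stack, we obtain a positive step.

A step is determined by the states before and after it. It is positive exactly when it leaves a non-empty active group, the stack heights give the number of letters $\lM$, and the positions lost by each group give the letters $\lK$. So the history is unique and is determined by the answer table. Conversely, the history determines the groups at all times. It also determines their ends, because a group frozen in step $j+1$ has end $j$ for as long as it remains on the stack. By~\eqref{eq:first} it determines the answer table.\qed
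\end{proof}

\subsection{Answering Queries from the History}\label{sec:algorithm}

We regard $\lF$ as an opening and $\lM$ as a closing parenthesis, and call a word \emph{balanced} if its parentheses are. Let $W$ be the history of $A$ followed by enough letters $\lM$, the \emph{padding}, to make it balanced. Each $\lK$ can be charged to a $\lU$ and each $\lM$ to an $\lF$, so $W$ has at most $2n$ letters. \emph{Moment} $p$ is the instant just after $W[1..p]$ has been executed.

A position is \emph{doomed} at a given moment if it is in a group on the stack and will be deleted before that group is popped. The \emph{loss} of a letter $\lF$ is the number of positions that it dooms. Equivalently, it is the number of letters $\lK$ whose innermost enclosing pair of parentheses is opened by this $\lF$. We use the following functions of the moment $p$:
\begin{itemize}
\item $\#_\sigma(p)$, the number of occurrences of the letter $\sigma$ in $W[1..p]$;
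\item $T(p)=\#_\lU(p)+\#_\lF(p)+\#_\lO(p)$, the number of completed steps;
\item $D(p)=\#_\lF(p)-\#_\lM(p)$, the height of the stack;
\item $Z(p)$, the total loss of the letters $\lF$ in $W[1..p]$;
\item $L(p)=\#_\lU(p)-Z(p)$.
\end{itemize}
The positions that the machine holds and that are not doomed, listed in increasing order, themselves behave as a stack. A letter $\lU$ pushes one position, a letter $\lF$ pops as many as its loss, and the other letters have no effect. We call this the \emph{undoomed stack}. Its height at moment $p$ is $L(p)$.

Algorithm~\ref{alg:query} answers a query from these functions. Like the algorithm of Chen and Chao~\cite{CC07}, it chooses between two candidate segments. It makes the choice by counting deletions.

\begin{algorithm}[t]
\caption{Computing $R(i,j)$.}\label{alg:query}
\begin{algorithmic}[1]
\State $p_0\gets$ the first moment with $T(p_0)=i-1$;\quad $q\gets$ the first moment with $T(q)=j$
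\State \textbf{if} $\#_\lU(q)=\#_\lU(p_0)$ \textbf{then return} the empty segment
\State $p\gets$ the first moment with $\#_\lU(p)=\#_\lU(p_0)+1$
\State $e\gets\RMinQ(D,p,q)$;\quad $r\gets\RMinQ(L,p-1,e)$
\State \textbf{if} $e=q$ \textbf{then return} $[T(r+1),T(e)]$
\State $e'\gets\RMinQ(D,e+1,q)$
\State $\lambda\gets\bigl(\#_\lK(e')-\#_\lK(e+1)\bigr)-\bigl(Z(e')-Z(e+1)\bigr)$
\State \textbf{if} $\lambda<L(e)-L(r)$ \textbf{then return} $[T(r+1),T(e)]$
\State \textbf{return} $R(T(e)+1,j)$, computed recursively
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns $R(i,j)$, and it recurses at most once.
\end{lemma}

\begin{proof}
The answer is empty exactly when none of the steps $i,\dots,j$ is positive. Otherwise $W[p]$ is the $\lU$ of the first positive one. Since $e$ minimizes $D$ on $[p,q]$, every $\lF$ in $W[p..e]$ has its mate in $W[p..e]$. Since $e$ is the rightmost minimum, either $e=q$, or $W[e+1]$ is an $\lF$ whose mate lies after $q$. In both cases $W[e]=\lU$. In the second case this holds because every $\lF$ follows a $\lU$. In the first it holds because otherwise $W[p..q]$ would end in $\lF\lO\cdots\lO$, with that $\lF$ unmatched.

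Let $Y$ be the set of positions $\ge i$ held at moment $e$. Every group then on the stack was pushed before moment $p$, so $Y$ is a non-empty suffix of the active group. No member of $Y$ is doomed at moment $e$. Hence $Y$ consists of those elements of the undoomed stack at moment $e$ that were pushed at moment $p$ or later. The lowest height of that stack during $[p-1,e]$ is $L(r)$, and it is last attained at moment $r$. Therefore $|Y|=L(e)-L(r)$ and $\min Y=T(r+1)$. If $e=q$, we are done by~\eqref{eq:first}.

Otherwise the active group is frozen at moment $e+1$, with end $T(e)$, and is still on the stack at moment $q$. The word $W[e+2..e']$ is balanced, and at all moments in $[e'+1,q]$ the group is covered by another one. So the deletions from this group up to moment $q$ are the letters $\lK$ of $W[e+2..e']$ that do not count towards the loss of an $\lF$ in that word. Their number is $\lambda$. If $\lambda<|Y|$, then $\min Y$ is the first position $\ge i$ alive at time $j$, and the returned segment is correct. If $\lambda\ge|Y|$, then no position of $[i,T(e)]$ is alive at time $j$, so $R(i,j)=R(T(e)+1,j)$.

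At every moment in $[e+1,q]$ the active group contains only positions greater than $T(e)$. In the recursive call the set $Y$ is therefore an entire group. Groups on the stack are non-empty at moment $q$, so that call returns without recursing.\qed
\end{proof}

\subsection{Reducing the Space to $\lg H_n+o(n)$ Bits}

Whether a letter $\lK$ is allowed may depend on letters arbitrarily far away, so we do not simply compress consecutive blocks of $W$. Instead we keep matching parentheses together.

\subsubsection{Cutting the Word into Pieces:}
Let $b=\lceil(\lg n)/10\rceil$. A \emph{piece} is a pair $(\alpha,\beta)$ of words, each of at most $b$ letters, such that $\alpha$ is non-empty and $\alpha\beta$ is balanced. It is \emph{single} if $\beta$ is empty, and \emph{double} otherwise.

\begin{lemma}\label{lem:cut}
The word $W$ can be cut into $\Oh(n/b)$ subwords, called \emph{fragments}, each lying within the history or within the padding, so that every fragment is one of the following:
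\begin{enumerate}
\item one parenthesis, called \emph{marked}, whose mate is also marked;
\item the word $\alpha$ of a single piece;
\item one of two fragments $\alpha$ and $\beta$ that form a double piece, where the subword between them, called the \emph{hole}, starts with a marked $\lF$ and ends with its mate.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the history into blocks of $b$ letters, the last possibly shorter, and do the same to the padding. A matching pair of parentheses is \emph{far} if they lie in different blocks. The far pairs joining two given blocks are nested, and we call them a \emph{bundle}. As Jacobson observed~\cite{J89}, the bundles are the edges of a simple one-page graph on the blocks, so there are $\Oh(n/b)$ of them.

Consider a bundle with outermost pair $(p,p')$ and innermost pair $(q,q')$. Mark $W[q]$ and $W[q']$. If $p<q$, let $\alpha=W[p..q-1]$ and $\beta=W[q'+1..p']$. These form a double piece, because $W[p..p']$ and $W[q..q']$ are balanced. Every far parenthesis in $[p,q]$ or $[q',p']$ has its mate in the other interval, and so belongs to this bundle. As these intervals start and end with far parentheses, the intervals of different bundles are disjoint.

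After removing all these intervals, the blocks fall apart into $\Oh(n/b)$ maximal runs without far parentheses. A pair that is not far cannot enclose a far parenthesis, so it lies within one run. Hence every run is balanced and forms a single piece.\qed
\end{proof}

\subsubsection{Signatures:}
Place a dummy group of size one at the bottom of the stack. A word is then a history exactly when the following conditions hold.
\begin{description}
\item[(H1)] Each $\lF$ directly follows a $\lU$. Each $\lO$ is the first letter or directly follows an $\lF$ or an $\lO$. The last letter is not $\lK$ or $\lM$.
\item[(H2)] No prefix contains more letters $\lM$ than $\lF$.
\item[(H3)] The top group has positive size whenever a $\lK$ or a $\lU$ is executed.
\end{description}
Indeed, these conditions rule out a deletion from the dummy group: by (H1) it would be followed by $\lK$, $\lU$ or $\lM$, violating (H3) or (H2).

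The tests in (H3) involve only the sizes of groups. In terms of sizes, the execution of a hole depends only on the active group, and changes only the active group. The execution of a piece $(\alpha,\beta)$ therefore depends on at most three \emph{inputs}: the size of the top group before $\alpha$, the size of the active group before $\alpha$, and, for a double piece, the size of the active group before $\beta$. Treat the inputs as variables. Groups are merged but never split or copied. So every size that arises in the piece is the sum of a subset of the inputs and an integer \emph{offset} in $[-2b,2b]$. The \emph{signature} of the piece consists of:
\begin{enumerate}
\item for each of $\alpha$ and $\beta$, the number of occurrences of every letter, and the first and last letter, if any;
\item the expression for the size of the active group after $\alpha$, and the expressions for the sizes of the top and active groups at the end of the piece;
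\item for each subset of the inputs, the least offset with which that subset occurs in a test (H3) within the piece, if it occurs at all.
\end{enumerate}
A signature fits in $\Oh(\lg b)$ bits. Its \emph{class} is the set of all pieces with this signature in which adjacent letters, within $\alpha$ and within $\beta$, obey (H1).

\begin{lemma}\label{lem:product}
Let $N_1,\dots,N_k$ be the sizes of the classes of the pieces of $W$. Then $N_1N_2\cdots N_k\le H_n$.
\end{lemma}

\begin{proof}
Replace one piece by any member of its class. By item~1 of the signature, the fragment boundaries, the padding and the number of steps are unchanged, and (H1) still holds for the part before the padding. The whole word remains balanced, which gives (H2), and all parentheses outside the piece keep their mates.

The execution before the piece is unchanged, so the first two inputs are the same. By item~2, the hole, if there is one, is entered with an active group of the same size. It thus passes its tests and produces the same third input. By item~3, the new piece passes its own tests, because the old one did on the same inputs. Neither piece touches the groups below the one that is on top when it starts. So, by item~2, all sizes after the piece are unchanged. Hence (H3) holds, and the new word is again a padded history of length $n$.

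Since marked parentheses keep their mates, the fragments still have the form given in Lemma~\ref{lem:cut}. We can therefore replace all the pieces, one after another. Different choices give different histories.\qed
\end{proof}

\subsubsection{The Encoding:}
We store the following components.
\begin{enumerate}
\item For each fragment, a record stating its kind. If the fragment is the word $\alpha$ of a piece whose class has size $N$, the record also holds the signature, and the rank of the piece in its class in $\lceil\lg N\rceil$ bits. By Lemma~\ref{lem:product}, the records take $\lg H_n+\Oh((n/b)\lg b)$ bits in total. This is $\Oh(n)$, as $H_n\le5^{2n+1}$. We concatenate the records and store their lengths using Lemma~\ref{lem:sums}.
\item A sequence with two parentheses per fragment: \texttt{((} for the word $\alpha$ of a double piece, \texttt{))} for its word $\beta$, and \texttt{()} for any other fragment. Holes are nested or disjoint, so Lemma~\ref{lem:bp} takes us from any $\beta$ to its $\alpha$.
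\item The lengths of the fragments, and the increases of $T$, $Z$ and each $\#_\sigma$ over the fragments, all using Lemma~\ref{lem:sums}.
\item For each of $D$ and $L$, the structure of Lemma~\ref{lem:rmq} on the array of its minima over the fragments.
\item A table that maps a signature and a rank to the piece, and tables that answer queries within a fragment of a piece. The queries are the change of any of our functions over a prefix, the shortest prefix over which $T$ or $\#_\lU$ grows by a given amount, and the rightmost minimum of $D$ or $L$ in a range.
\end{enumerate}
The last tables are well defined because the loss of an $\lF$ in a piece can be read off $\alpha\beta$: every $\lK$ in the hole counts towards an $\lF$ in the hole. With three bits per letter, the tables take $2^{6b}b^{\Oh(1)}=\Oh(n^{2/3})$ bits. So everything except the ranks takes $\Oh(n\lg\lg n/\lg n)$ bits.

All our functions vanish at moment $0$. To evaluate one at a moment $p>0$, we locate the fragment containing $W[p]$. If it is a marked parenthesis, component~3 gives the value directly. Otherwise we decode its piece, and add the change within the fragment to the value before the fragment. To find the first moment at which $T$ or $\#_\lU$ reaches a value, we search in component~3 and then use a table. For a range minimum query on $D$ or $L$, we split the range into at most two partial fragments and a run of whole fragments. Component~4 selects one fragment of the run. This leaves a constant number of candidate moments, which we obtain from the tables, evaluate and compare.

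Thus each line of Algorithm~\ref{alg:query} takes constant time, and we have proved:

\begin{theorem}\label{thm:upper}
For any array of $n$ numbers there is an encoding of $\lg H_n+\Oh(n\lg\lg n/\lg n)$ bits that answers range maximum-sum segment queries in constant time.
\end{theorem}

\section{Constructing the Encoding}\label{sec:construction}

We compute the history by simulating the machine, keeping each group as a doubly linked list together with its end. We also build the structure of Lemma~\ref{lem:rmq} on $C$. An entry $A[j+1]\le0$ gives a negative step.

If $A[j+1]>0$, the fate of a frozen position $a$ with end $e$ can be found in constant time. Let $h=\RMinQ(C,a-1,j)$. By Lemma~\ref{lem:threshold}, $a$ stays if $[a,e]$ is preferred to $[h+1,j+1]$. Otherwise it extends if $h=a-1$, and dies if not. The perturbation of Section~\ref{sec:notation} need not be computed: we compare segments using the tie-breaking rule, and the rightmost minimum of $C$ is the minimum after perturbation.

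To produce the step, we repeat the following while the stack is non-empty. If the top group is empty, or its last position extends, we execute $\lM$. If its last position dies, we execute $\lK$. If its last position stays, we leave the loop. Then we execute $\lU$. This is the step described in Lemma~\ref{lem:history}, and it costs constant time per letter.

One scan of $W$ with a stack finds all mates and losses. A constant number of further scans give the bundles, the fragments and the inputs to components 2--4. To build the tables, we enumerate all pairs of words of at most $b$ letters and spend $b^{\Oh(1)}$ time on each, which takes $o(n)$ time. The same enumeration gives a table from pieces to their signatures and ranks, from which we write the records. This proves:

\begin{lemma}\label{lem:construction}
The encoding of Theorem~\ref{thm:upper} can be constructed in $\Oh(n)$ time.
\end{lemma}

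\section{Lower Bound and the Leading Constant}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal, by proving that every history comes from an array. We then estimate the number of histories.

\subsection{Realizing a History}

The idea is to let each negative entry be just large enough in absolute value that the positions it dooms stop being exposed.

\begin{lemma}\label{lem:realize}
Every history is the history of a generic array. Hence $E_n=H_n$.
\end{lemma}

\begin{proof}
Fix a history $V$. It determines which positions are doomed at each time. We choose $C[1],C[2],\dots$ in turn. Each value comes from a non-empty open interval, so we can keep the array generic by avoiding finitely many values. For a position $a$ alive at time $j$, let $a^+$ be the next alive position, or $j+1$ if there is none. We maintain three invariants at time $j$.
\begin{description}
\item[(I1)] The history of $A[1..j]$ consists of the first $j$ steps of $V$.
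\item[(I2)] An alive position is exposed if and only if it is not doomed.
\item[(I3)] If $a$ is the last position of a frozen group, then $\theta_j(a)>\theta_j(a^+)$.
\end{description}
They hold trivially for $j=0$. We show how to choose $X=C[j+1]$.

\emph{Step $j+1$ is negative.} Over the exposed positions $a$, the values $C[a-1]$ are increasing and smaller than $C[j]$. By (I2), the positions doomed by this step form a suffix of the exposed positions. If the suffix starts at $a_0$, take $X$ slightly below $C[a_0-1]$. If it is empty, take $X$ slightly below $C[j]$. Then $X<C[j]$, and exactly the newly doomed positions stop being exposed. This gives (I1) and (I2).

By~\eqref{eq:update}, no difference $\theta(i)-\theta(i')$ with $i<i'\le j+1$ decreases, and $\theta_{j+1}(j+1)=\theta_{j+1}(j+2)=X$. So (I3) persists for the old frozen groups. If the step freezes a group, its last position is $j$, and
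\[
\theta_{j+1}(j)=\min\{C[j-1],X\}+A[j]=\min\{C[j],X+A[j]\}>X,
\]
as required.

\emph{Step $j+1$ is positive.} If the stack is empty after the step, take any $X>\theta_j(1)$. Otherwise let $a$ be the last position of the top group after the step. We claim that $\theta_j(a)>\theta_j(a^+)$. If $a$ is last in its group at time $j$, this is (I3). If not, then $a^+$ is in the same group and is deleted in this step. It is therefore doomed, hence not exposed, and the claim follows from item~\ref{it:group} of Lemma~\ref{lem:exposed}. Take $X$ with $\theta_j(a^+)<X<\theta_j(a)$.

In both cases $X>C[j]$, and the positions that stay are exactly those that $V$ leaves on the stack. Any other alive position is doomed at time $j$ exactly when $V$ deletes it in this step. By (I2) it dies in that case, and extends otherwise. This gives (I1). No earlier position changes its exposure, no surviving position changes whether it is doomed, and position $j+1$ is exposed and not doomed. This gives (I2). Finally, by~\eqref{eq:update}, the positions that stay keep their thresholds, which exceed $X$, and all later alive positions get threshold $X$. This gives (I3).

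Together with Lemma~\ref{lem:history}, we have a bijection between histories and answer tables.\qed
\end{proof}

For example, the sign pattern $+,-,+$ has three histories: $\lU\lF\lU$, $\lU\lF\lM\lU$ and $\lU\lF\lK\lM\lU$. They are realized by $(4,-2,1)$, $(2,-1,4)$ and $(1,-2,4)$, for which $R(1,3)$ is $[1,1]$, $[1,3]$ and $[3,3]$. Each other sign pattern of length three has one history, so $E_3=10$.

Concatenating arrays shows that $E_{m+n}\ge E_mE_n$, and we know that $E_n\le5^{2n+1}$. By Fekete's lemma,
\begin{equation}\label{eq:gamma}
\gamma=\lim_{n\to\infty}\frac{\lg E_n}{n}=\sup_{n\ge1}\frac{\lg E_n}{n}
\end{equation}
exists and is finite. It remains to bound $\gamma$.

\subsection{Climbs and Bridges}

A \emph{climb} is a history that starts and ends with $\lU$ and leaves the stack empty. A \emph{ground letter} of a climb is a $\lU$ executed while the stack is empty. (We no longer use a dummy group.) For a climb $G$, let $|G|$ be its number of steps, $s(G)$ the final size of the active group, and $t(G)$ the number of ground letters.

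A \emph{bridge} is a climb that never deletes position $1$. Bridges of length $\ell$ are the histories of the arrays with $R(1,\ell)=[1,\ell]$; such segments are also central in~\cite{RT99,S18}. For a bridge, $s$ counts the $i$ for which $R(i,\ell)$ starts at $i$, and $t$ counts the $j$ for which $R(1,j)$ ends at $j$. Reversing a generic array mirrors its answer table. By Lemmas~\ref{lem:history} and~\ref{lem:realize}, this defines an involution on bridges, called \emph{reversal}, that preserves the length and exchanges $s$ and $t$.

We \emph{join} a bridge $B$ to a climb $G$ as follows. Choose $r\ge0$, write down $B\,\lF\,\lO^r\,G$, and point a cursor at the first ground letter of $G$. Toss a fair coin until either $s(B)$ heads or $t(G)$ tails have appeared. Each head inserts a $\lK$ directly before the letter under the cursor. Each tail, except the $t(G)$-th, moves the cursor to the next ground letter of $G$. When the tossing stops, insert an $\lM$ directly before the letter under the cursor. The result is a \emph{head join} or a \emph{tail join}, according to the last toss.\footnote{The coin tossing is a probabilistic reading of the rule $DE=D+E$ from the matrix solution of the exclusion process~\cite{DEHP93}. We use no result from that theory.}

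\begin{lemma}\label{lem:join}
The head joins are exactly the climbs that are not bridges. The tail joins are exactly the bridges that are neither $\lU$ nor a bridge followed by $\lU$. In both cases the result determines $B$, $r$, $G$ and the tosses. If there were $k$ tosses, the value of $s+t$ for the result is
\[
s(B)+t(B)+s(G)+t(G)-k
\]
for a head join, and one more than this for a tail join.
\end{lemma}

\begin{proof}
The inserted letters act on the group left by $B$, whose first position is $1$. This group is non-empty at every $\lU$ executed before the inserted $\lM$, so every join is a climb. A head join deletes the whole group, so it is not a bridge. A tail join keeps position $1$, so it is a bridge, and it ends in $\lM\lU$. In both cases $B$ is the longest proper prefix that is a bridge. The inserted letters are then identified as those that act on the group of $B$, so all the data can be recovered.

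Conversely, take a climb other than $\lU$, and let $B$ be its longest proper prefix that is a bridge. If the next step is positive, it is $\lU$. Then $B\lU$ is a bridge, so it is the whole climb. Otherwise $B$ is followed by $\lF\lO^r$ and a positive step. The group of $B$ is now at the bottom of the stack. The letters that act on it are some letters $\lK$ and one $\lM$, and they occur in runs that directly precede a $\lU$. Removing them from the part after $\lF\lO^r$ leaves a climb $G$, in which those letters $\lU$ are ground letters. If the group is empty when it is popped, then the $\lM$ directly follows the $\lK$ that emptied it, and we have a head join. If it is non-empty, then the step containing the $\lM$ completes a bridge. It is thus the last step, and we have a tail join.

A head join with $h$ tails has $k=s(B)+h$, $s=s(G)$ and $t=t(B)+t(G)-h$. A tail join with $h$ heads has $k=t(G)+h$, $s=s(B)-h+s(G)$ and $t=t(B)+1$.\qed
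\end{proof}

The lemma suggests weighting a climb by $2^{s+t}$, so that each toss contributes its probability. These weights do not raise the exponential growth rate above $2^\gamma$.

\begin{lemma}\label{lem:weights}
If $N$ is the number of bridges of length $\ell$ with given values of $s$ and $t$, then $2^{s+t}N\le4\ell\cdot2^{\gamma(\ell+1)}$.
\end{lemma}

\begin{proof}
We may assume $N>0$, so that $1\le s,t\le\ell$. Consider the words $B_1\lF B_2\lF\cdots B_{2r}\lF$, where the $B_i$ are bridges of length $\ell$ whose parameters alternate between $(s,t)$ and $(t,s)$. By reversal there are $N^{2r}$ such words. For each $i<2r$ let $q=s(B_i)=t(B_{i+1})$. Insert at most $q-1$ letters $\lK$ in total, directly before the $q$ ground letters of $B_{i+1}$. This can be done in $\binom{2q-1}{q}\ge4^q/(4\ell)$ ways. The inserted letters act on the group of $B_i$ and leave it non-empty, so we obtain distinct histories. By~\eqref{eq:gamma},
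\[
N^{2r}\left(\frac{4^s}{4\ell}\right)^{r}\left(\frac{4^t}{4\ell}\right)^{r-1}\le H_{2r(\ell+1)}\le2^{2r\gamma(\ell+1)}.
\]
Take $2r$-th roots and let $r\to\infty$.\qed
\end{proof}

\subsection{Enumeration via Generating Functions}

We work with formal power series in $x$, and write $\preceq$ for coefficientwise inequality. Let $y=x/(1-x)$, which enumerates the words $\lF\lO^r$ by length. Give a climb $G$ the weight
\[
w(G)=y\,x^{|G|}\,2^{s(G)+t(G)}.
\]
Let $\cG$ be the total weight of all climbs, and $\cB$ the total weight of all bridges.

Fix $B$ and $G$, and let $\pi$ be the probability that joining them ends with a head. By Lemma~\ref{lem:join}, summing over $r$ and the tosses, their head joins have total weight $\pi\,w(B)w(G)$. Their tail joins have total weight $2(1-\pi)\,w(B)w(G)$. Since $w(\lU)=4xy$ and $w(B\lU)=4x\,w(B)$, summing over $B$ and $G$ gives
\begin{equation}\label{eq:identity}
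(\cG-\cB)+\tfrac12\,(\cB-4xy-4x\cB)=\cB\cG .
\end{equation}

We need a second relation between $\cB$ and $\cG$. Say that a bridge has \emph{order} $1$, and that a head join of $B$ to $G$ has order one more than $G$. Let $\cG_k$ be the total weight of the climbs of order $k$. Then $\cG=\sum_{k\ge1}\cG_k$ and $\cG_1=\cB$, and since $\pi\le1$,
\begin{equation}\label{eq:order}
\cG_{k+1}\preceq\cB\cG_k .
\end{equation}
The next lemma uses a symmetry argument in the spirit of Sparre Andersen's work on random walks~\cite{SA53}.

\begin{lemma}\label{lem:orders}
We have $\cG_2=\frac12\cB^2$ and $\frac16\cB^3\preceq\cB^3-2\cG_3\preceq\frac13\cB^3$.
\end{lemma}

\begin{proof}
Fix $k\in\{2,3\}$ and a total length $\ell\ge k$. Draw bridges $B_1,\dots,B_k$ of total length $\ell$ with probability proportional to $\prod_i2^{s(B_i)+t(B_i)}$. Let $P_2$ be the probability that joining $B_1$ to $B_2$ gives a head join. Let $P_3$ be the probability that joining $B_2$ to $B_3$ gives a head join $G$, and that joining $B_1$ to $G$ then gives a head join. It suffices to show, for every $\ell$, that $P_2=\frac12$ and $\frac16\le1-2P_3\le\frac13$.

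Given the bridges, let $\xi_i$ and $\eta_i$ be sums of $t(B_i)$ and $s(B_i)$ exponential random variables of mean one, respectively, all independent. The joint distribution of the pairs $(\xi_i,\eta_i)$ is invariant under permuting the pairs. By reversal it is also invariant under exchanging the two members of any one pair. Ties have probability zero.

When joining $B_i$ to $B_{i+1}$, we may generate heads and tails as the arrivals of two independent Poisson processes of rate one. The $s(B_i)$-th head arrives at time $\eta_i$, and the $t(B_{i+1})$-th tail at time $\xi_{i+1}$. We get a head join exactly when $\eta_i<\xi_{i+1}$, so $P_2=\frac12$ by symmetry.

For $k=3$, put $u=\xi_2-\eta_1$ and $v=\xi_3-\eta_2$. Condition on the bridges, and on tosses with $h$ tails that give a head join $G$ of $B_2$ to $B_3$. By memorylessness, $v$ is a sum of $t(B_3)-h$ independent exponentials. So $\xi_2+v$ is a sum of $t(G)$ independent exponentials, independent of $\eta_1$, and we may use it for the second join. Thus
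\[
P_3=\Pr[v>0,\ u+v>0].
\]
Reversing the order of the pairs and exchanging the members of each pair maps $(u,v)$ to $(-v,-u)$. Hence also $P_3=\Pr[u<0,\ u+v<0]$. These two events say that the largest of $0$, $u$, $u+v$ is the last and the first, respectively. Therefore
\[
1-2P_3=\Pr[u>0,\ v<0]=\Pr[\xi_2>\eta_1,\ \eta_2>\xi_3].
\]

Take indices modulo $3$, and call $i$ \emph{dominant} if $\xi_i>\eta_{i-1}$ and $\eta_i>\xi_{i+1}$. At most one index is dominant. By symmetry, $1-2P_3$ is one third of the probability that some index is dominant, which gives the upper bound. No index is dominant exactly when the three differences $\xi_{i+1}-\eta_i$ have the same sign. In that case, exchange the members of the pair that contains the largest of the six values. The difference into which the largest value moves changes its sign, while the difference not involving this pair keeps its sign. So some index becomes dominant. The exchange is a measure-preserving involution. Hence some index is dominant with probability at least $\frac12$, which gives the lower bound.\qed
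\end{proof}

Since $x+xy=y$, identity~\eqref{eq:identity} can be written as $2\cG=4xy+(1+4y)\cB/(1-\cB)$. Substituting $2\cG=2\cB+\cB^2+2\sum_{k\ge3}\cG_k$ gives
\[
\cB=4xy+\frac{4y\cB}{1-\cB}+\sum_{k\ge3}\bigl(\cB^k-2\cG_k\bigr).
\]
By~\eqref{eq:order} and Lemma~\ref{lem:orders}, for $k\ge3$ we have
\[
\tfrac16\cB^k\preceq\cB^{k-3}(\cB^3-2\cG_3)\preceq\cB^k-2\cG_k\preceq\cB^k .
\]
Using the sharper upper bound of Lemma~\ref{lem:orders} for $k=3$, we conclude that
\begin{equation}\label{eq:sandwich}
4xy+\frac{4y\cB+\cB^3/6}{1-\cB}\;\preceq\;\cB\;\preceq\;4xy+\frac{4y\cB+\cB^4}{1-\cB}+\frac{\cB^3}{3}.
\end{equation}

\begin{lemma}\label{lem:gamma}
We have $3.061<\gamma<3.088$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Write the right side of~\eqref{eq:sandwich} as $\Phi(x,\cB)$, where the series $\Phi(x,z)$ has non-negative coefficients. For $x=2/17$ we have $y=2/15$, and
\[
\Phi\Bigl(\frac2{17},\frac29\Bigr)=\frac{16}{255}+\frac{16}{105}+\frac{16}{5103}+\frac{8}{2187}<0.2221<\frac29 .
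\]
Let $\cB_{\le\ell}$ be $\cB$ truncated after the term $x^\ell$. Neither $y$ nor $\cB$ has a constant term, so the coefficient of $x^\ell$ in $\Phi(x,\cB)$ depends only on $\cB_{\le\ell-1}$. Hence $\cB_{\le\ell}\preceq\Phi(x,\cB_{\le\ell-1})$. By induction $\cB_{\le\ell}(2/17)\le2/9$ for all $\ell$, and so $\cB(2/17)\le2/9$. By~\eqref{eq:order}, $\cG(2/17)$ is finite.

Every history $V$ of length $n$ gives a different climb $\lU\lF\,V\,\lM\cdots\lM\lU$ of length $n+3$. Thus $\sum_nH_n(2/17)^n$ converges, and $\gamma\le\lg8.5<3.088$.

\emph{Lower bound.} Let $x=0.1198$, and suppose that $2^\gamma x<1$. There are at most $\ell^2$ pairs $(s,t)$ for bridges of length $\ell$, so Lemma~\ref{lem:weights} shows that $z=\cB(x)$ is finite. The left side of~\eqref{eq:sandwich} has non-negative terms and must then also converge at $x$, so $z<1$. Evaluating the left inequality at $x$, multiplying by $1-z$, and using $y-xy=x$, we get
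\[
\frac{z^3}{6}+z^2-(1-4x)z+4xy\le0 .
\]
Here $1-4x=0.5208$ and $4xy>0.06522$. Moreover $z^3/6\ge z/32-1/192$ for $z\ge0$, by taking the tangent at $z=1/4$. So the left side exceeds
\[
z^2-0.4896z+0.06\;\ge\;0.06-0.2448^2\;>\;0,
\]
a contradiction. Hence $\gamma\ge\lg(1/0.1198)>3.061$.\qed
\end{proof}

Arrays with different answer tables need different encodings, so some array of length $n$ needs at least $\lg E_n-1$ bits. Combining this with Theorem~\ref{thm:upper}, equation~\eqref{eq:gamma}, and Lemmas~\ref{lem:construction}, \ref{lem:realize} and~\ref{lem:gamma} gives our main result.

\begin{theorem}\label{thm:main}
There is a constant $\gamma$ with $3.061<\gamma<3.088$ such that $\gamma n-o(n)\le\lg E_n\le\gamma n$, and the following hold.
\begin{enumerate}
\item For any array of $n$ numbers, one can construct in $\Oh(n)$ time an encoding of $\lg E_n+\Oh(n\lg\lg n/\lg n)$ bits that answers range maximum-sum segment queries in constant time.
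\item Every encoding for these queries, whatever its query time, occupies at least $\lg E_n-1$ bits on some array of length $n$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BF10}
Blelloch, G.E., Farzan, A.: Succinct representations of separable graphs. In: Proc. CPM 2010, pp. 138--150 (2010)

\bibitem{CC07}
Chen, K.Y., Chao, K.M.: On the range maximum-sum segment query problem. Discrete Applied Mathematics 155(16), 2043--2052 (2007)

\bibitem{DEHP93}
Derrida, B., Evans, M.R., Hakim, V., Pasquier, V.: Exact solution of a 1D asymmetric exclusion model using a matrix formulation. J. Phys. A 26, 1493--1517 (1993)

\bibitem{FH11}
Fischer, J., Heun, V.: Space-efficient preprocessing schemes for range minimum queries on static arrays. SIAM J. Comput. 40(2), 465--492 (2011)

\bibitem{GN15}
Gawrychowski, P., Nicholson, P.K.: Encodings of range maximum-sum segment queries and applications. In: Proc. CPM 2015. arXiv:1410.2847

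\bibitem{GN15b}
Gawrychowski, P., Nicholson, P.K.: Optimal encodings for range top-$k$, selection, and min-max. In: Proc. ICALP 2015. arXiv:1411.6581

\bibitem{GRRR06}
Geary, R.F., Rahman, N., Raman, R., Raman, V.: A simple optimal representation for balanced parentheses. Theor. Comput. Sci. 368(3), 231--246 (2006)

\bibitem{J89}
Jacobson, G.: Space-efficient static trees and graphs. In: Proc. FOCS 1989, pp. 549--554 (1989)

\bibitem{JKSS26}
Jo, S., Kim, G., Sadakane, K., Satti, S.R.: Optimal encodings for next/previous larger/smaller value queries: A unified approach. arXiv:2610.38327 (2026)

\bibitem{JK26}
Jo, S., K\"oppl, D.: Indexing range maximum-sum segment queries with offsets. In: Proc. SWAT 2026. Extended version arXiv:2607.18739

\bibitem{RRS07}
Raman, R., Raman, V., Satti, S.R.: Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. ACM Trans. Algorithms 3(4), article 43 (2007)

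\bibitem{RT99}
Ruzzo, W.L., Tompa, M.: A linear time algorithm for finding all maximal scoring subsequences. In: Proc. ISMB 1999, pp. 234--241 (1999)

\bibitem{S18}
Sakai, Y.: A maximal local maximum-sum segment data structure. IEICE Trans. Fundamentals E101-A(9), 1541--1542 (2018)

\bibitem{SA53}
Sparre Andersen, E.: On the fluctuations of sums of random variables. Math. Scand. 1, 263--285 (1953)

\end{thebibliography}

\end{document}
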